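\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}\newcommand{\CC}{\mathbb{C}}\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cW}{\mathcal{W}}
\newcommand{\blam}{\boldsymbol{\lambda}}\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\vphi}{\varphi}\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\ch}{\mathrm{ch}}
\newcommand{\wf}{\mathrm{wf}}\newcommand{\wt}{\mathrm{wt}}\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\mon}{\mathrm{mon}}\newcommand{\core}{\mathrm{core}}
\newcommand{\ev}{\mathrm{ev}}\newcommand{\od}{\mathrm{odd}}

\begin{document}

\title{Generalized Gelfand-Graev characters\\ of the finite unitary groups}
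\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We decompose every generalized Gelfand-Graev character of ${\rm U}(n,\FF_{q^2})$, for all $n$ and $q$, by a cancellation-free tableau rule. The rule contains the battery tableau theorem of Thiem and Vinroot for degenerate Gelfand-Graev characters as a special case. We use it to determine which multiplicities vanish. In particular, every irreducible character occurs for every unipotent class below its wave front set if and only if $q\geq n$, and for smaller $q$ we find all the characters and all the classes at which this fails. We also sharpen the known multiplicity one theorem for degenerate Gelfand-Graev characters.
\end{abstract}

\section{Introduction\protect\footnote{MSC 2020: 20C33 (05E05). Keywords: finite unitary group, generalized Gelfand-Graev character, wave front set, multiplicity, 2-quotient.}}

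Kawanaka \cite{Kaw} attached a generalized Gelfand-Graev character to each unipotent class of a finite group of Lie type in good characteristic. For $U_n={\rm U}(n,\FF_{q^2})$ these characters $\Gamma_\mu$ are indexed by the partitions $\mu$ of $n$, and they run from the Gelfand-Graev character $\Gamma_{(n)}$ to the regular character $\Gamma_{(1^n)}$. Thiem and Vinroot \cite{TV} decomposed a simpler family, the degenerate Gelfand-Graev characters of $U_n$, by counting battery tableaux, and they asked how the generalized characters decompose. This paper answers their question with one rule that covers both families.

Kawanaka's character formula expresses the multiplicities in $\Gamma_\mu$ as signed sums, from which one cannot see whether they vanish. Rainbolt \cite{Ra} treated $U_3$, and Andrews and Thiem \cite{AT} identified the unipotent multiplicities for $\GL(n,\FF_q)$ with Kostka-Foulkes polynomials. The closest work is that of Peng and Wang \cite{PW}, who assume that $q$ is odd and sufficiently large. They give a recursive algorithm by descent, which they carry out for $U_4$. They also prove that an irreducible character $\chi^{\blam}$ occurs in $\Gamma_\mu$ whenever $\mu$ is dominated by its wave front partition $\wf(\blam)$, and occurs once if $\mu=\wf(\blam)$. For $\GL(n,\FF_q)$, Liu and Prasad \cite{LP} show that generic characters occur in every $\Gamma_\mu$ with no condition on $q$. We will see that the unitary groups behave differently.

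Section 2 fixes notation. Section 3 introduces characters $\Gamma_{(\mu,\nu)}$, which are the generalized Gelfand-Graev characters when $\nu=\emptyset$ and the degenerate ones when $\mu$ has at most one part. It then factors a generating function for their multiplicities. Section 4 shows that each factor is positive, which gives the main theorem.

\vspace{.15cm}
\noindent\textbf{I.} (Theorem \ref{Main}) For all $n$ and $q$,
$$\Gamma_{(\mu,\nu)}=\sum_{\blam}|\cW^{\blam}_{(\mu,\nu)}|\,\chi^{\blam},$$
where $\cW^{\blam}_{(\mu,\nu)}$ is the set of ``wired battery tableaux'' of shape $\blam$ and weight $(\mu,\nu)$.
\vspace{.15cm}

\noindent Section 5 draws consequences. For $q\geq3$ we give necessary and sufficient conditions for $\langle\Gamma_\mu,\chi^{\blam}\rangle$ to be $0$ or $1$ (Theorem \ref{ZeroOne}). The condition for vanishing reduces to coloring a path when $n\leq q^3$ (Theorem \ref{Cubic}). For all $q$ we obtain the optimal form of the nonvanishing theorem of Peng and Wang.

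\vspace{.15cm}
\noindent\textbf{II.} (Theorems \ref{FixedCharacter} and \ref{FixedClass}, Corollary \ref{Threshold}) The equivalence
$$\langle\Gamma_\mu,\chi^{\blam}\rangle\neq0\iff\mu\leq\wf(\blam)$$
holds for all $\mu$ and $\blam$ if and only if $q\geq n$. For arbitrary $q$, we classify the $\blam$ for which it holds for all $\mu$, and the $\mu$ for which it holds for all $\blam$.
\vspace{.15cm}

\noindent Finally, we strengthen the multiplicity one theorem \cite[Theorem 5.2]{TV}, which itself extends a result of Ohmori \cite{Oh}.

\vspace{.15cm}
\noindent\textbf{III.} (Theorem \ref{DegenerateOne}) We give a sufficient condition and a necessary condition for $\chi^{\blam}$ to occur exactly once in some degenerate Gelfand-Graev character. They coincide when the orbits of even size supporting $\blam$ all have the same size.
\vspace{.15cm}

Two limitations remain. The criteria of Theorems \ref{ZeroOne} and \ref{Cubic} are false for $q=2$, where an individual multiplicity must in general be read from \textbf{I}. Also, we have no closed criterion that removes the gap in \textbf{III}. Proposition \ref{SubsetSum} shows that any such criterion must decide the subset sum problem.

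\section{Preliminaries}

\subsection{Partitions}

We regard a partition $\lambda$ with $\ell(\lambda)\leq N$ parts as a vector in $\ZZ^N$, and add partitions as vectors. Let $m_u(\lambda)$ be the number of parts equal to $u$. For any vector $\gamma$, let $n(\gamma)=\sum_i(i-1)\gamma_i$. With $e_1,\ldots,e_N$ the standard basis, put
$$r_i=e_i-e_{i+1}\qquad\text{and}\qquad R_+=\sum_{i<N}\ZZ_{\geq0}\,r_i.$$
The dominance order is given by $\mu\leq\lambda$ if $\lambda-\mu\in R_+$. The coefficient of $r_i$ in $\lambda-\mu$ is $\sum_{j\leq i}(\lambda_j-\mu_j)$.

Let $\delta=(N-1,\ldots,1,0)$. For $c\in\{0,1\}$, suppose $N_c$ entries of $\lambda+\delta$ are congruent to $c$ modulo $2$, and write them in decreasing order as
\begin{equation}\label{Quotient}
2(\lambda^{[c]}_k+N_c-k)+c,\qquad 1\leq k\leq N_c.
\end{equation}
The pair of partitions $(\lambda^{[0]},\lambda^{[1]})$ is the \emph{2-quotient} of $\lambda$. The \emph{2-core} $\core_2(\lambda)$ is the staircase partition of size $D(D+1)/2$, where $D=N_1-N_0$ \cite[I.1, Example 8]{Mac}.

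\subsection{Symmetric functions}

We write $p_\rho$, $s_\lambda$ and $P_\mu(t)$ for the power-sum, Schur and Hall-Littlewood functions, and $z_\rho$ for the order of the centralizer of a permutation of cycle type $\rho$. For $x=(x_1,\ldots,x_l)$ and $d\in\ZZ$, let $x^d=(x_1^d,\ldots,x_l^d)$. For $\alpha\in\ZZ^l$, let $x^\alpha$ be the usual monomial, and let $[x^\alpha]$ extract its coefficient. Denominators are always expanded in nonnegative powers of the $x_j/x_i$ with $i<j$.

Define $X_\rho^\mu(t)$ by $p_\rho=\sum_\mu X_\rho^\mu(t)P_\mu(t)$. The raising operator formula and the dualities \cite[III, (2.15), (4.8), (4.9)]{Mac} give, for $l\geq\ell(\mu)$,
\begin{equation}\label{Raising}
X_\rho^\mu(t)=[x^\mu]\ p_\rho(x)\prod_{1\leq i<j\leq l}\frac{1-x_j/x_i}{1-tx_j/x_i}.
\end{equation}

\subsection{The finite unitary groups and the characteristic map}

We use the notation of \cite{TV}, and cite its results by their numbers in the 2006 preprint. The maximal tori of $U_n$ are the $T_\rho=T_{(\rho_1)}\times T_{(\rho_2)}\times\cdots$ for $\rho\vdash n$, where $T_{(k)}$ is cyclic of order $q^k-(-1)^k$. Let $\Theta$ be the set of Frobenius orbits on the direct limit of the groups $\Hom(T_{(k)},\CC^\times)$. The orbits of size dividing $k$ partition $\Hom(T_{(k)},\CC^\times)$, so
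\begin{equation}\label{OrbitCount}
\sum_{|\vphi|\text{ divides }k}|\vphi|=q^k-(-1)^k.
\end{equation}
We call an orbit \emph{even} or \emph{odd} according to its size. There are $q+1$ orbits of size $1$ and $(q^2-q-2)/2$ of size $2$. If $q=2$, there are none of size $2$, but there are orbits of sizes $4$ and $6$.

The irreducible characters $\chi^{\blam}$ of $U_n$ are indexed by the set $\cP_n^\Theta$ of families of partitions $\blam=(\blam^{(\vphi)})_{\vphi\in\Theta}$ with $\sum_\vphi|\vphi||\blam^{(\vphi)}|=n$. Put
$$\wf(\blam)=\sum_{\vphi}|\vphi|\,\blam^{(\vphi)}\qquad\text{and}\qquad n(\blam)=\sum_\vphi|\vphi|\,n(\blam^{(\vphi)}).$$
Take a set of variables $Y^{(\vphi)}$ for each orbit, and let $s_{\blam}=\prod_\vphi s_{\blam^{(\vphi)}}(Y^{(\vphi)})$. The class functions of the groups $U_n$ form a ring under Deligne-Lusztig induction.

\begin{theorem}[{\cite{TV07}, \cite[Theorem 2.1]{TV}}]\label{CharMap}
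The linear map given by $\ch(\chi^{\blam})=(-1)^{\lfloor n/2\rfloor+n(\blam)}s_{\blam}$, for $\blam\in\cP^\Theta_n$, is a ring isomorphism onto the symmetric functions in the $Y^{(\vphi)}$. If $\theta=\theta_1\otimes\theta_2\otimes\cdots$ is a character of $T_\rho$ with $\theta_i\in\vphi_i$, then
$$\ch\bigl(R_{T_\rho}^{U_n}(\theta)\bigr)=(-1)^{n-\ell(\rho)}\prod_i p_{\rho_i/|\vphi_i|}(Y^{(\vphi_i)}).$$
\end{theorem}

\section{Generalized Gelfand-Graev characters}

\subsection{The characters $\Gamma_{(\mu,\nu)}$}

For $\mu\vdash m$, let $\Gamma_\mu$ be the generalized Gelfand-Graev character of $U_m$ attached to the unipotent class of Jordan type $\mu$. We need only its values, which are known for every $q$.

\begin{theorem}[{Kawanaka \cite[(3.2.14)]{Kaw}; see also \cite[Section 2]{Cl}}]\label{Kawanaka}
Let $Q_\rho$ be the Green function of the torus $T_\rho\subseteq U_m$, extended by zero off the unipotent elements. Then
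$$\Gamma_\mu=(-1)^{\lfloor m/2\rfloor+n(\mu)}\sum_{\rho\vdash m}\frac{(-1)^{m-\ell(\rho)}}{z_\rho}\,X_\rho^\mu(-q)\,|T_\rho|\,Q_\rho.$$
\end{theorem}

Let $G_k=\GL(k,\FF_{q^2})$, with Gelfand-Graev character $\tilde\Gamma_{(k)}$. For partitions $\mu$ and $\nu$ with $|\mu|+2|\nu|=n$, define by Harish-Chandra induction
$$\Gamma_{(\mu,\nu)}=R^{U_n}_{U_{|\mu|}\times G_{\nu_1}\times G_{\nu_2}\times\cdots}\bigl(\Gamma_\mu\otimes\tilde\Gamma_{(\nu_1)}\otimes\tilde\Gamma_{(\nu_2)}\otimes\cdots\bigr).$$
Thus $\Gamma_{(\mu,\emptyset)}=\Gamma_\mu$, and $\Gamma_{((k),\nu)}$ is the degenerate Gelfand-Graev character $\Gamma_{(k,\nu)}$ by \cite[Section 4.2]{TV}. By transitivity of induction,
\begin{equation}\label{Product}
\ch(\Gamma_{(\mu,\nu)})=\ch(\Gamma_\mu)\prod_j\ch\bigl(R_{G_{\nu_j}}^{U_{2\nu_j}}(\tilde\Gamma_{(\nu_j)})\bigr).
\end{equation}

\subsection{A generating function for the multiplicities}

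Let $x=(x_1,\ldots,x_l)$ and $y=(y_1,\ldots,y_s)$, and put $\hat x_i=(-1)^{i-1}x_i$. For a partition $\lambda$, define
\begin{equation}\label{Factors}
F^{\ev}_\lambda(x,y)=\frac{s_\lambda(x,y,y)}{\prod_{i<j}(1-x_j/x_i)},\qquad
F^{\od}_\lambda(x,y)=\frac{(-1)^{n(\lambda)}s_\lambda(\hat x,y,-y)}{\prod_{i<j}(1+\hat x_j/\hat x_i)}.
\end{equation}
For $\lambda=\emptyset$, both are power series in the $x_{i+1}/x_i$ with constant term $1$. Hence only finitely many factors below affect a given coefficient.

\begin{proposition}\label{Generating}
If $l\geq\ell(\mu)$ and $s\geq\ell(\nu)$, then
$$\langle\Gamma_{(\mu,\nu)},\chi^{\blam}\rangle=[x^\mu y^{2\nu}]\prod_{\vphi\text{ even}}F^{\ev}_{\blam^{(\vphi)}}(x^{|\vphi|},y^{|\vphi|})\prod_{\vphi\text{ odd}}F^{\od}_{\blam^{(\vphi)}}(x^{|\vphi|},y^{|\vphi|}).$$
\end{proposition}

\begin{proof}
For a set of variables $u$, the Cauchy identity gives
$$\Omega(u):=\prod_{\vphi}\prod_{i,k}\frac1{1-u_i^{|\vphi|}Y_k^{(\vphi)}}=\sum_{\blam}s_{\blam}\prod_\vphi s_{\blam^{(\vphi)}}(u^{|\vphi|}).$$
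Let $\pi_k=\sum_{|\vphi|\text{ divides }k}|\vphi|\,p_{k/|\vphi|}(Y^{(\vphi)})$ and $\pi_\rho=\prod_i\pi_{\rho_i}$. Then $\log\Omega(u)=\sum_kp_k(u)\pi_k/k$, so $\Omega(u)=\sum_\rho z_\rho^{-1}p_\rho(u)\pi_\rho$.

The Deligne-Lusztig character formula and orthogonality in $T_\rho$ give $|T_\rho|Q_\rho=\sum_\theta R_{T_\rho}(\theta)$. By Theorem \ref{CharMap}, the characteristic of this function is $(-1)^{|\rho|-\ell(\rho)}\pi_\rho$. Theorem \ref{Kawanaka} and (\ref{Raising}) now yield
$$\ch(\Gamma_\mu)=(-1)^{\lfloor|\mu|/2\rfloor+n(\mu)}[x^\mu]\,\Omega(x)K(x),\qquad K(x)=\prod_{i<j}\frac{1-x_j/x_i}{1+qx_j/x_i}.$$
In the present notation, \cite[Corollary 4.1]{TV} states that
$$\ch\bigl(R_{G_k}^{U_{2k}}(\tilde\Gamma_{(k)})\bigr)=(-1)^k[y_1^{2k}]\,\Omega(y_1,-y_1).$$
Substitute these into (\ref{Product}) and take the coefficient of $s_{\blam}$. Since $\lfloor|\mu|/2\rfloor+|\nu|=\lfloor n/2\rfloor$,
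\begin{equation}\label{Signed}
\langle\Gamma_{(\mu,\nu)},\chi^{\blam}\rangle=(-1)^{n(\mu)+n(\blam)}[x^\mu y^{2\nu}]\,K(x)\prod_\vphi s_{\blam^{(\vphi)}}\bigl(x^{|\vphi|},y^{|\vphi|},(-y)^{|\vphi|}\bigr).
\end{equation}
Replacing $x$ by $\hat x$ absorbs $(-1)^{n(\mu)}$, and $(-1)^{n(\blam)}$ is the product of the $(-1)^{n(\blam^{(\vphi)})}$ over odd $\vphi$. Finally, comparing logarithms with the help of (\ref{OrbitCount}) shows that
$$\frac{1-t}{1+qt}=\prod_{\vphi\in\Theta}\frac1{1-(-t)^{|\vphi|}}.$$
With $t=\hat x_j/\hat x_i$, this distributes $K(\hat x)$ over the orbits and gives the denominators in (\ref{Factors}).
\end{proof}

\section{The decomposition}

\subsection{Wired tableaux}

Fix $l$ and $s$, put $N=l+2s$, and let $\lambda$ have at most $N$ parts. We call $1,\ldots,l$ the \emph{terminals}. A \emph{wire} is a pair of terminals $(i,j)$ with $i<j$. Our tableaux use the alphabet
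$$0_1<0_2<\cdots<0_l<\bar1<1<\cdots<\bar s<s.$$
An entry $0_i$ has monomial $x_i$, an entry $\bar j$ or $j$ has monomial $y_j$, and a wire $(i,j)$ has monomial $x_j/x_i$.

An \emph{even wired tableau} $Q$ of shape $\lambda$ is a column strict filling of $\lambda$, together with a finite multiset of wires. Its monomial $\mon(Q)$ is the product of the monomials of its entries and wires.

A \emph{polarity} for $\lambda$ is a vector $\eps\in\{0,1\}^l$ with exactly $N_1-s$ ones, where $N_1$ is as in (\ref{Quotient}). Define $b(\eps)\in\ZZ^l$ by
$$b(\eps)_i=\eps_i+|\{j>i\mid\eps_j=\eps_i\}|-|\{j>i\mid\eps_j\neq\eps_i\}|.$$
An \emph{odd wired tableau} $Q$ of shape $\lambda$ consists of
\begin{enumerate}
\item[(1)] a polarity $\eps$;
\item[(2)] for $c=0,1$, a column strict filling of $\lambda^{[c]}$ with entries in $\{0_i\mid\eps_i=c\}\cup\{1,\ldots,s\}$;
\item[(3)] a finite multiset of wires $(i,j)$ with $\eps_i\neq\eps_j$.
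\end{enumerate}
Its monomial $\mon(Q)$ is $x^{b(\eps)}$ times the \emph{square} of the product of the monomials of its entries and wires.

The case $l\leq1$ of the second identity below is Littlewood's factorization theorem \cite[Section 7.3]{Li}. We use his device of sorting the columns of the determinant by parity. See \cite{AK,Ku} for modern accounts and for other extensions.

\begin{lemma}\label{Positivity}
The series $F_\lambda^{\ev}$ and $F_\lambda^{\od}$ are the sums of $\mon(Q)$ over the even and the odd wired tableaux of shape $\lambda$, respectively.
\end{lemma}

\begin{proof}
The even case is the tableau formula for $s_\lambda$. The odd case is the identity of rational functions
\begin{equation}\label{OddIdentity}
F^{\od}_\lambda(x,y)=\sum_\eps x^{b(\eps)}\,\frac{s_{\lambda^{[0]}}(x_{\eps,0}^2,y^2)\,s_{\lambda^{[1]}}(x_{\eps,1}^2,y^2)}{\prod_{i<j,\ \eps_i\neq\eps_j}(1-x_j^2/x_i^2)},
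\end{equation}
where $x_{\eps,c}$ consists of the $x_i$ with $\eps_i=c$. We prove it by induction on $s$, keeping $N$ fixed.

Let $s=0$ and $\beta=\lambda+\delta$. Then
$$\det(\hat x_i^{\beta_j})=\sum_\gamma\sgn(\gamma)(-1)^{n(\gamma)}x^\gamma,$$
where $\gamma$ runs over the rearrangements of $\beta$. Each $\gamma$ reduces modulo $2$ to a polarity. Let $\gamma^\eps$ be the rearrangement that reduces to $\eps$ and in which the entries of each parity decrease. We can sort $\gamma^\eps$ into $\beta$ by exchanging adjacent entries of opposite parity, and each exchange reverses both $\sgn(\gamma)$ and $(-1)^{n(\gamma)}$. Hence
$$\sgn(\gamma^\eps)(-1)^{n(\gamma^\eps)}=(-1)^{n(\beta)}.$$
The other $\gamma$ that reduce to $\eps$ arise by permuting entries of equal parity, which preserves $(-1)^{n(\gamma)}$. By (\ref{Quotient}) and the bialternant formula, the terms that reduce to $\eps$ therefore sum to
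$$(-1)^{n(\beta)}x^\eps\,s_{\lambda^{[0]}}(x^2_{\eps,0})\,s_{\lambda^{[1]}}(x^2_{\eps,1})\prod_{i<j,\ \eps_i=\eps_j}x_i^2(1-x_j^2/x_i^2).$$
On the other hand, $\det(\hat x_i^{\delta_j})=(-1)^{n(\delta)}x^\delta\prod_{i<j}(1-\hat x_j/\hat x_i)$, so
$$F_\lambda^{\od}=\frac{(-1)^{n(\beta)}\det(\hat x_i^{\beta_j})}{x^\delta\prod_{i<j}(1-x_j^2/x_i^2)}.$$
Since $b(\eps)_i=\eps_i+2|\{j>i\mid\eps_j=\eps_i\}|-\delta_i$, this is (\ref{OddIdentity}).

Now assume (\ref{OddIdentity}) for $(l+2,s)$. Multiply it by $1-x_{l+2}/x_{l+1}$, and then set $x_{l+1}=x_{l+2}=y_{s+1}$. The variables $\hat x_{l+1},\hat x_{l+2}$ become $\pm y_{s+1}$ with opposite signs. So the left side becomes $F^{\od}_\lambda$ for $(l,s+1)$, divided by
$$E=\prod_{i\leq l}(1-y_{s+1}^2/x_i^2).$$
On the right, the terms with $\eps_{l+1}=\eps_{l+2}$ vanish. Each remaining term acquires a factor $1/2$ from the pair $(l+1,l+2)$. It also acquires a factor $1/E$, because every $i\leq l$ differs in polarity from exactly one of $l+1$ and $l+2$. For such a term $b(\eps)_{l+1}+b(\eps)_{l+2}=0$, and deleting the last two coordinates of $\eps$ does not change $b(\eps)_i$ for $i\leq l$. Each polarity for $(l,s+1)$ arises twice in this way, which proves (\ref{OddIdentity}) for $(l,s+1)$.
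\end{proof}

\subsection{Wired battery tableaux}

Given $\blam\in\cP_n^\Theta$ and $(\mu,\nu)$, choose any $l\geq\ell(\mu)$ and $s\geq\ell(\nu)$ such that every $\blam^{(\vphi)}$ has at most $l+2s$ parts. A \emph{wired battery tableau} of shape $\blam$ is a family ${\bf Q}=({\bf Q}^{(\vphi)})_{\vphi\in\Theta}$, where ${\bf Q}^{(\vphi)}$ is a wired tableau of shape $\blam^{(\vphi)}$ with the same parity as $\vphi$, and $\mon({\bf Q}^{(\vphi)})=1$ for all but finitely many $\vphi$. It has \emph{weight} $(\mu,\nu)$ if
$$\prod_\vphi\mon({\bf Q}^{(\vphi)})^{|\vphi|}=x^\mu y^{2\nu}.$$
Let $\cW^{\blam}_{(\mu,\nu)}$ be the set of wired battery tableaux of shape $\blam$ and weight $(\mu,\nu)$.

\begin{theorem}\label{Main}
For every prime power $q$ and all partitions $\mu,\nu$ with $|\mu|+2|\nu|=n$,
$$\Gamma_{(\mu,\nu)}=\sum_{\blam\in\cP_n^\Theta}|\cW^{\blam}_{(\mu,\nu)}|\,\chi^{\blam}.$$
\end{theorem}

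\begin{proof}
Expand each factor of Proposition \ref{Generating} by Lemma \ref{Positivity}. For the empty shape, exactly one wired tableau of each parity has monomial $1$. So the terms of the expanded product are indexed by the wired battery tableaux of shape $\blam$.
\end{proof}

\noindent\textbf{Example.} Let $\blam$ assign $(2,1)$ to one orbit of size $1$, and take $\mu=(1^3)$, $l=3$, $s=0$. There is one odd wired tableau of shape $(2,1)$, and its monomial is $x_1^2x_2$. The empty shape has polarities $(0,1,0)$, $(1,0,0)$ and $(0,0,1)$, for which $x^{b(\eps)}$ is $1$, $x_2/x_1$ and $x_3/x_2$. To reach $x_1x_2x_3$, we must give the last two polarities to two of the other $q$ orbits of size $1$. This can be done in $q(q-1)$ ways, which is the degree of the cuspidal unipotent character of $U_3$.

\vspace{.25cm}
\noindent\textbf{Remarks.}
\begin{enumerate}
\item If $l=1$, there are no wires, and even wired tableaux are the symplectic tableaux of \cite{TV}. A polarity exists only if $\core_2(\lambda)\in\{(0),(1)\}$, and then it is unique. The pairs in (2) correspond to domino tableaux under the Stanton-White bijection recalled in \cite[Section 5.1]{TV}. Thus the case $\mu=(k)$ of Theorem \ref{Main} is \cite[Theorem 4.3]{TV}.
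\item For $l=2$ and $s=0$, we have $F^{\od}_{(1)}=x_1$. If $\blam$ assigns $(1)$ to $n\leq q+1$ orbits of size $1$, it follows that $\langle\Gamma_{(n-1,1)},\chi^{\blam}\rangle=q+1-n$. So there is no constant $c$ for which all the multiplicities are polynomials in $q-c$ with nonnegative coefficients.
\end{enumerate}

\section{Multiplicity consequences}

In Sections 5.1--5.3 we take $\nu=\emptyset$, $l=n$ and $s=0$. The \emph{exponent} of a wired tableau is the exponent vector of its monomial. The exponent of ${\bf Q}$ is the sum over $\vphi$ of $|\vphi|$ times the exponent of ${\bf Q}^{(\vphi)}$.

\subsection{Multiplicities zero and one}

A \emph{shuffle} of $\lambda$ is a vector $\alpha$ such that $\alpha+\delta$ is a rearrangement of $\lambda+\delta$ in which the even entries decrease and the odd entries decrease. The shuffles are the vectors $\gamma^\eps-\delta$ from the proof of Lemma \ref{Positivity}. They are in bijection with the polarities, and they lie in $\lambda-R_+$.

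\begin{lemma}\label{Exponents}
Let $\lambda$ have at most $n$ parts.
\begin{enumerate}
\item[(a)] The exponents of the even wired tableaux of shape $\lambda$ form the set $\lambda-R_+$, and $\lambda$ occurs once.
\item[(b)] Let $\alpha$ be the shuffle with polarity $\eps$. The odd wired tableaux with polarity $\eps$ have exponents in $\alpha-2R_+$, and $\alpha$ occurs once. If $\eps_i=\eps_{i+1}$ and $\alpha_i-\alpha_{i+1}\geq2$ for all $i$ in a set $I$, then $\alpha-2\sum_{i\in I}r_i$ also occurs.
\item[(c)] If $\lambda_i=\lambda_{i+1}$ for all $i\in I$, and $I$ has no two consecutive elements, then $\lambda-\sum_{i\in I}r_i$ is a shuffle.
\item[(d)] If an odd wired tableau has exponent $\lambda-\sum_ja_jr_j$ with $a_i=1$, then $\lambda_i=\lambda_{i+1}$ and $a_{i+1}\neq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a wired tableau \emph{top} if it has no wires and row $k$ of each filling contains only the $k$th permitted letter. A top tableau has exponent $\lambda$ in the even case. By (\ref{Quotient}), it has exponent $\alpha$ in the odd case. Any other filling, and any wire, subtracts a nonzero element of $R_+$ in the even case and of $2R_+$ in the odd case. The wires $(i,i+1)$ give the rest of (a).

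For the rest of (b), let $0_i$ be the $k$th letter of polarity $c$. Then $\alpha_i-\alpha_{i+1}=2(\lambda^{[c]}_k-\lambda^{[c]}_{k+1})+1$, so row $k$ of $\lambda^{[c]}$ ends in a corner. For each $i\in I$, change the entry of this corner from $0_i$ to $0_{i+1}$.

Let $\beta=\lambda+\delta$. For (c), exchange the entries $\beta_i$ and $\beta_{i+1}=\beta_i-1$ for each $i\in I$; they have opposite parity.

In (d), part (b) shows that the coefficient of $r_i$ in $\lambda-\alpha$ is $1$. So the first $i$ entries of $\alpha+\delta$ have sum $\beta_1+\cdots+\beta_i-1$. They must be $\beta_1,\ldots,\beta_{i-1},\beta_{i+1}$, with $\beta_{i+1}=\beta_i-1$. If also $a_{i+1}=1$, then for the same reason the first $i+1$ entries would omit $\beta_{i+1}$, a contradiction.
\end{proof}

A \emph{shuffle} $\balpha$ of $\blam$ is a family of shuffles $\balpha^{(\vphi)}$ of the $\blam^{(\vphi)}$ such that $\balpha^{(\vphi)}=\blam^{(\vphi)}$ for all even $\vphi$ and for all but finitely many odd $\vphi$. Put $\wt(\balpha)=\sum_\vphi|\vphi|\balpha^{(\vphi)}$.

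\begin{theorem}\label{ZeroOne}
Let $q\geq3$, $\mu\vdash n$ and $\blam\in\cP_n^\Theta$.
\begin{enumerate}
\item[(a)] $\langle\Gamma_\mu,\chi^{\blam}\rangle\neq0$ if and only if $\wt(\balpha)-\mu\in2R_+$ for some shuffle $\balpha$ of $\blam$.
\item[(b)] $\langle\Gamma_\mu,\chi^{\blam}\rangle=1$ if and only if there is exactly one such shuffle, and it has $\wt(\balpha)=\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
The polarities of a wired battery tableau determine a shuffle $\balpha$. By Lemma \ref{Exponents}, its exponent lies in $\wt(\balpha)-2R_+$, and equals $\wt(\balpha)$ only if every component is top. Conversely, suppose $\wt(\balpha)-\mu=2\sum_ib_ir_i$ with all $b_i\geq0$. Start with the top tableaux, and add $b_i$ wires $(i,i+1)$ at an orbit of size $2$. The result has exponent $\mu$. There are at least two orbits of size $2$, so we obtain at least two tableaux unless every $b_i$ is zero.
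\end{proof}

\noindent\textbf{Remark.} Part (a) fails for $q=2$. Let $n=6$, and let $\blam$ assign $(1)$ to the three orbits of size $1$ and to one orbit of size $3$. Then $\wf(\blam)-(4,2)=2r_1$. However, $F^{\od}_{(1)}=x_1$ for $l=2$, and all other orbits have size at least $3$. So $\langle\Gamma_{(4,2)},\chi^{\blam}\rangle=0$.

\subsection{Colorings}

Fix $\blam$ and let $\omega=\wf(\blam)$. An orbit $\vphi$ is \emph{flat at $i$} if $\blam^{(\vphi)}_i=\blam^{(\vphi)}_{i+1}$. A \emph{coloring} of $J\subseteq\{1,\ldots,n-1\}$ assigns to each $i\in J$ an odd orbit $\vphi_i$ that is flat at $i$, so that $\vphi_i\neq\vphi_{i+1}$ whenever $i,i+1\in J$. It is \emph{linear} if every $\vphi_i$ has size $1$.

The orbits that are not flat at $i$ have total size at most
$$g_i:=\omega_i-\omega_{i+1}=\sum_\vphi|\vphi|\bigl(\blam^{(\vphi)}_i-\blam^{(\vphi)}_{i+1}\bigr).$$
By (\ref{OrbitCount}), for odd $a$,
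\begin{equation}\label{FlatCount}
\text{the flat orbits at $i$ of size dividing $a$ have total size}\ \geq q^a+1-g_i.
\end{equation}
For $\mu\vdash n$, write $\omega-\mu=\sum_ia_ir_i$, with $a_i=0$ for $i=0$ and $i\geq n$.

\begin{lemma}\label{Coloring}
Let $q$ be arbitrary.
\begin{enumerate}
\item[(a)] If $\langle\Gamma_\mu,\chi^{\blam}\rangle\neq0$, then $\mu\leq\omega$ and $\{i\mid a_i=1\}$ has a linear coloring.
\item[(b)] Suppose $\mu\leq\omega$. Suppose $J$ contains every $i$ with $a_i$ odd and, if $q=2$, every $i$ with $a_i=2$. If $J$ has a coloring in which $|\vphi_i|$ divides $a_i$ for all $i\in J$, then $\langle\Gamma_\mu,\chi^{\blam}\rangle\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let ${\bf Q}$ have exponent $\mu$, and let ${\bf Q}^{(\vphi)}$ have exponent $\blam^{(\vphi)}-\sum_ia_i^\vphi r_i$. Then $a_i^\vphi\geq0$ and $a_i=\sum_\vphi|\vphi|a_i^\vphi$. If $a_i=1$, there is a unique $\vphi_i$ with $a_i^{\vphi_i}=1$, and it has size $1$. These orbits form a coloring by Lemma \ref{Exponents}(d).

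(b) For $i\in J$, put $b_i=a_i/|\vphi_i|$. At each odd orbit $\vphi$, take the top tableau for the shuffle of Lemma \ref{Exponents}(c) with $I=\{i\in J\mid\vphi_i=\vphi,\ b_i\text{ odd}\}$. For $i\in J$, the terminals $i$ and $i+1$ have opposite polarity at $\vphi_i$, because $\vphi_i$ is flat at $i$ and no exchange is made there at $i\pm1$. So we may add $\lfloor b_i/2\rfloor$ wires $(i,i+1)$ at $\vphi_i$. For $i\notin J$, the number $a_i$ is a sum of sizes of even orbits, with repetition allowed. Add the corresponding wires $(i,i+1)$ to the top tableaux at those orbits. The result has exponent $\mu$.
\end{proof}

\begin{theorem}\label{Cubic}
Let $q\geq3$ and $n\leq q^3$. Then $\langle\Gamma_\mu,\chi^{\blam}\rangle\neq0$ if and only if $\mu\leq\wf(\blam)$ and $\{i\mid a_i=1\}$ has a linear coloring. This statement is false for $n=q^3+1$.
\end{theorem}

\begin{proof}
By Lemma \ref{Coloring}, it suffices to color all $i$ with $a_i$ odd so that $|\vphi_i|$ divides $a_i$. Start from the given linear coloring.

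Suppose first that $a_1\geq3$ is odd. If $g_1<q^3$, the available orbits in (\ref{FlatCount}) have total size at least $2$. Only an orbit $\vphi_2$ of size $1$ can be forbidden, so we can choose $\vphi_1$. If $g_1=q^3$, then (\ref{FlatCount}) still provides some $\vphi_1$. In this case $\omega=(n)$, and every orbit is flat at each $i\geq2$. So we can recolor $\{i\mid a_i=1\}$ by alternating two orbits of size $1$ other than $\vphi_1$.

For $i\geq2$ we have $g_i\leq n/2$. If $a_i\geq3$ is odd, then $q^{a_i}+1-g_i>q^{a_i}/2>2a_i$. By (\ref{FlatCount}), at least three orbits are available at $i$, so we can finish greedily.

For $n=q^3+1$, let $\blam$ assign $(1)$ to every orbit of size $1$ or $3$, and let $\mu=(n-3,3)$. No $a_i$ equals $1$. For $l=2$, the product in Proposition \ref{Generating} is $x_1^n$ times series in $(x_2/x_1)^d$, where $d$ is even or at least $5$. So the multiplicity is $0$.
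\end{proof}

\subsection{Nonvanishing below the wave front set}

The next two theorems hold for all $n$ and $q$.

\begin{theorem}\label{FixedCharacter}
For $\blam\in\cP_n^\Theta$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\chi^{\blam}$ occurs in $\Gamma_\mu$ for every $\mu\leq\wf(\blam)$.
\item[(b)] $\chi^{\blam}$ occurs in $\Gamma_\mu$ for every partition $\mu$ obtained from $\wf(\blam)$ by moving one box to a lower row.
\item[(c)] There are orbits $\vphi_1,\ldots,\vphi_{n-1}$ of size $1$ with $\blam^{(\vphi_i)}_i=\blam^{(\vphi_i)}_{i+1}$ for all $i$, and with $\vphi_i\neq\vphi_{i+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{Coloring}(b) shows that (c) implies (a), and (a) implies (b). Suppose (c) fails, and let $[i,j]$ be a minimal interval with no linear coloring.

If $i=j$, no orbit of size $1$ is flat at $i$, so $g_i\geq q+1\geq3$. If $i<j$, at most one orbit of size $1$ is flat at $i$, since otherwise a linear coloring of $[i+1,j]$ would extend. The same holds at $j$, so $g_i,g_j>0$. In both cases $\mu=\omega-e_i+e_{j+1}$ is a partition, and $\{k\mid a_k=1\}=[i,j]$. By Lemma \ref{Coloring}(a), condition (b) fails.
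\end{proof}

\begin{theorem}\label{FixedClass}
For $\mu\vdash n$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Gamma_\mu$ contains every $\chi^{\blam}$ with $\wf(\blam)\geq\mu$.
\item[(b)] Any two consecutive part sizes $u>v>0$ of $\mu$ satisfy
$$u-v\leq q-4+\min(m_u(\mu),2)+\min(m_v(\mu),2).$$
\end{enumerate}
\end{theorem}

\begin{proof}
For $i\geq1$, let $d_i=\mu_i-\mu_{i+1}$. Put $t_i=1$ if $d_i=0$, and $t_i=0$ otherwise; also put $t_0=0$. Then (b) says that
\begin{equation}\label{Gap}
d_i\leq q-2+t_{i-1}+t_{i+1}\qquad\text{whenever }\mu_{i+1}>0.
\end{equation}
For any $\omega=\mu+\sum_ia_ir_i$, we have
\begin{equation}\label{SecondDifference}
g_i=d_i+2a_i-a_{i-1}-a_{i+1}.
\end{equation}

Suppose (\ref{Gap}) fails at $i$. Obtain $\omega$ from $\mu$ by moving a box from the last row of length $\mu_{i+1}$ to the first row of length $\mu_i$. Then $a_i=1$ and $g_i=d_i+2-t_{i-1}-t_{i+1}\geq q+1$. So $\omega$ has at least $q+1$ columns of length $i$. Distribute the columns of $\omega$ among the orbits of size $1$ so that each receives a column of length $i$. This defines $\blam$ with $\wf(\blam)=\omega$ and with no orbit of size $1$ flat at $i$. By Lemma \ref{Coloring}(a), condition (a) fails.

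Now assume (\ref{Gap}), and let $\omega=\wf(\blam)\geq\mu$. Below, $k$ runs over the \emph{neighbors} $i\pm1$ of $i$. Suppose $a_i>0$, so that $\mu_{i+1}>0$. If $t_k=1$, then (\ref{SecondDifference}) at $k$ gives $2a_k\geq a_i>0$. Hence $a_k\geq t_k$, and
\begin{equation}\label{GapBound}
g_i\leq q-2+2a_i-\sum_k(a_k-t_k).
\end{equation}

\emph{Step 1: coloring the indices with $a_i$ odd.} If $q=2$, first take each $i$ with $a_i=2$ at which some orbit of size $1$ is flat, and \emph{reserve} one such orbit $\vphi_i$. Adjacent indices may reserve the same orbit.

Next we treat the indices with $a_i$ odd, taking those with $d_i>0$ first. We choose $\vphi_i$ flat at $i$, of size dividing $a_i$, and different from each $\vphi_k$ already chosen or reserved. For odd $a$ we have $q^a-2a\geq q-2$. So by (\ref{FlatCount}), (\ref{SecondDifference}) and (\ref{GapBound}), the flat orbits of size dividing $a_i$ have total size at least
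$$1+\sum_k(a_k-t_k)\quad\text{if }d_i>0,\qquad\qquad 1+\sum_ka_k\quad\text{if }d_i=0.$$
A forbidden orbit $\vphi_k$ always has size at most $a_k$. If $d_i>0$, it has size at most $a_k-t_k$, because either $t_k=0$, or $a_k=2$ and $|\vphi_k|=1$. So a choice is always possible. If $q\geq3$, Lemma \ref{Coloring}(b) completes the proof.

\emph{Step 2: the indices with $a_i=2$ when $q=2$.} Carry out the construction of Lemma \ref{Coloring}(b) with $J=\{i\mid a_i\text{ odd}\}$, omitting the indices with $a_i=2$. Let $\balpha$ be the shuffle used. It remains to subtract $2r_i$ from the exponent for each $i$ with $a_i=2$. There are three cases.

If $i$ has a reserved orbit $\vphi_i$, no exchange was made there at $i\pm1$. So $i$ and $i+1$ have opposite polarity at $\vphi_i$, and we add a wire $(i,i+1)$.

Suppose $i$ has no reserved orbit, but $\balpha^{(\vphi)}_i-\balpha^{(\vphi)}_{i+1}\geq2$ for some $\vphi$ of size $1$. If $i$ and $i+1$ have opposite polarity at $\vphi$, add a wire $(i,i+1)$. Otherwise change one corner entry as in Lemma \ref{Exponents}(b).

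In the remaining case, note that an exchange at $i\pm1$ increases $\balpha^{(\vphi)}_i-\balpha^{(\vphi)}_{i+1}$. So all three orbits of size $1$ have $\blam^{(\vphi)}_i-\blam^{(\vphi)}_{i+1}=1$, and no neighbor has $a_k=1$. All other orbits have size at least $3$, and $g_i\leq4$ by (\ref{GapBound}). Hence $g_i=3$. Now (\ref{SecondDifference}) gives $\sum_ka_k=d_i+1>0$, and (\ref{GapBound}) gives $\sum_k(a_k-t_k)\leq1$. So one neighbor $k$ has $a_k=2$ and $t_k=1$, and the other has coefficient $0$.

By (\ref{SecondDifference}), $g_k\leq2$. Therefore $k$ has a reserved orbit $\vphi_k$, where we added a wire $(k,k+1)$. No exchange was made at $i$ or $i\pm1$, so the terminals $i$ and $i+1$ have the same polarity at $\vphi_k$. One of them is an end of this wire. Move that end to the other one, which subtracts $2r_i$. The two ends of a wire can be moved independently, so all these changes are compatible. The result has exponent $\mu$.
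\end{proof}

\begin{corollary}\label{Threshold}
The equivalence $\langle\Gamma_\mu,\chi^{\blam}\rangle\neq0\Leftrightarrow\mu\leq\wf(\blam)$ holds for all $\mu\vdash n$ and $\blam\in\cP_n^\Theta$ if and only if $q\geq n$. For every $q$, it holds whenever $\blam^{(\vphi)}=\emptyset$ for two orbits of size $1$, and in particular for all unipotent characters.
\end{corollary}

\begin{proof}
The forward implication of the equivalence is Lemma \ref{Coloring}(a). If $q\geq n$, then $u-v\leq n-2\leq q-2$ in Theorem \ref{FixedClass}(b). If $q<n$, that condition fails for $\mu=(n-1,1)$. For the second assertion, alternate the two orbits in Theorem \ref{FixedCharacter}(c).
\end{proof}

\subsection{Multiplicity one in degenerate Gelfand-Graev characters}

Call a partition $\kappa$ \emph{nearly paired} if at most one nonzero part size has odd multiplicity. Equivalently, for some $j\geq0$,
\begin{equation}\label{Paired}
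\kappa_{2i-1}=\kappa_{2i}\quad\text{for }i\leq j,\qquad\text{and}\qquad\kappa_{2i}=\kappa_{2i+1}\quad\text{for }i>j.
\end{equation}
A sum of partitions satisfies (\ref{Paired}) for a given $j$ if and only if each summand does. For even $d$, put $\kappa^d=\sum_{|\vphi|=d}\blam^{(\vphi)}$.

By \cite[Corollary 5.1]{TV}, the character $\chi^{\blam}$ occurs in some $\Gamma_{(k,\nu)}$ exactly when $\core_2(\blam^{(\vphi)})\in\{(0),(1)\}$ for all odd $\vphi$. Assume this, and take $l=1$ and $s=n$. The product in Proposition \ref{Generating} is then a polynomial $P(x,y)$, symmetric in $y$, whose coefficients are the multiplicities $\langle\Gamma_{(k,\nu)},\chi^{\blam}\rangle$. Its factors have nonnegative integer coefficients.

\begin{theorem}\label{DegenerateOne}
Suppose $\core_2(\blam^{(\vphi)})\in\{(0),(1)\}$ for all odd $\vphi$.
\begin{enumerate}
\item[(a)] If $\sum_{d\text{ even}}\kappa^d$ is nearly paired, then $\langle\Gamma_{(k,\nu)},\chi^{\blam}\rangle=1$ for some $(k,\nu)$.
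\item[(b)] If $\langle\Gamma_{(k,\nu)},\chi^{\blam}\rangle=1$ for some $(k,\nu)$, then $\kappa^d$ is nearly paired for each even $d$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Choose $j\leq n$ such that (\ref{Paired}) holds for $\blam^{(\vphi)}$ for every even $\vphi$. Order monomials lexicographically, with
$$y_1>\cdots>y_j>x>y_{j+1}>\cdots>y_n.$$
By (\ref{OddIdentity}), each odd factor of $P$ is a monomial times two Schur polynomials, so it has leading coefficient $1$. Each even factor comes from $s_\lambda(y_1,y_1,\ldots,y_j,y_j,x,y_{j+1},y_{j+1},\ldots)$. A tableau contributes to its leading term only if the letter for $x$ fills row $2j+1$ and each pair of letters fills the corresponding pair of rows. The rows in each pair have equal length, so there is exactly one such tableau. Hence $P$ has leading coefficient $1$.

(b) Let $\kappa=\kappa^d$ and $f=\prod_{|\vphi|=d}s_{\blam^{(\vphi)}}$, in the $2n+1$ variables $(x,y,\bar y)$. All exponents of $f$ lie in $\kappa-R_+$, and $f$ is a nonnegative combination of Schur functions that includes $s_\kappa$. So a monomial occurs in $f$ exactly when its sorted exponent is dominated by $\kappa$.

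Since $P$ has a coefficient equal to $1$, so does $f(x,y,y)$. The corresponding term comes from a unique monomial $x^my^\beta\bar y^\gamma$ of $f$, and $\beta=\gamma$ by symmetry. Sort $(m,\beta,\beta)$ into a partition $\eta$, keeping the positions of $y_i$ and $\bar y_i$ adjacent. This gives $n$ pairs of positions $(p,p+1)$ with $\eta_p=\eta_{p+1}$. By uniqueness, $\eta+r_p$ is not an exponent of $f$ for any of them.

Write $\kappa-\eta=\sum_ic_ir_i$, with $c_i\geq0$ and $c_0=c_{2n+1}=0$. If $\eta_i=\eta_{i+1}$ and $c_i=0$, then $0\leq\kappa_i-\kappa_{i+1}=-c_{i-1}-c_{i+1}$. Thus
\begin{equation}\label{Spread}
\eta_i=\eta_{i+1}\ \text{ and }\ c_i=0\quad\Longrightarrow\quad c_{i-1}=c_{i+1}=0.
\end{equation}
Suppose $c_p>0$ for one of the pairs, so that $\eta_{p+1}>0$. Let $[u,v]\ni p$ be the maximal interval on which $\eta$ is constant. By (\ref{Spread}), $c_u,\ldots,c_{v-1}$ are all positive. So $\eta+e_u-e_v$ is a partition dominated by $\kappa$. It is a rearrangement of $\eta+r_p$, a contradiction. Hence $c_p=0$ for every pair, and (\ref{Spread}) shows that every $c_i$ is zero. Therefore $\kappa=\eta$, which is nearly paired.
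\end{proof}

\noindent\textbf{Remark.} The hypotheses of \cite[Theorem 5.2]{TV} force a common $j$ in (\ref{Paired}), so part (a) contains that theorem. It is strictly stronger. For example, it covers $(1,1,1)$ and $(1,1)$ on two even orbits, whose sum is $(2,2,1)$, while condition (c) of that theorem fails for this pair.

\vspace{.25cm}
Between (a) and (b), the answer depends on the arithmetic of the orbit sizes. Janopaul-Naylor and Vinroot \cite{JV} proved a related hardness result for nonvanishing in a given degenerate Gelfand-Graev character of $\GL(n,\FF_q)$.

\begin{proposition}\label{SubsetSum}
Let $\psi,\vphi_1,\ldots,\vphi_m$ be distinct even orbits of sizes $d,d_1,\ldots,d_m$. Let $\blam$ assign $(1,1)$ to $\psi$, assign $(1)$ to each $\vphi_i$, and be empty elsewhere. Then $\chi^{\blam}$ has multiplicity one in some degenerate Gelfand-Graev character if and only if there is no $A\subseteq\{1,\ldots,m\}$ with $\sum_{i\in A}d_i=d$.
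\end{proposition}

\begin{proof}
Here
$$P=\Bigl(\sum_jy_j^{2d}+2x^d\sum_jy_j^d+4\sum_{j<j'}y_j^dy_{j'}^d\Bigr)\prod_{i=1}^m\Bigl(x^{d_i}+2\sum_jy_j^{d_i}\Bigr).$$
Let $k=\sum_id_i$. The only monomials with odd coefficients are the $x^ky_j^{2d}$. Each has coefficient $1+\sum_A2^{|A|+1}$, where $A$ runs over the subsets with $\sum_{i\in A}d_i=d$.
\end{proof}

\noindent\textbf{Remark.} For fixed $q$, the number of orbits of size $d$ tends to infinity with $d$. So every instance of the subset sum problem arises in Proposition \ref{SubsetSum}, after multiplying its data by a suitable even number.

\end{document}
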